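# The classification of compact conformally Kähler Einstein-Weyl manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We list all non-closed Einstein-Weyl structures on compact locally conformally Kähler manifolds and determine their moduli. No condition is imposed on the Ricci tensor. In complex dimension at least three we also give the local classification.

## 0. Introduction

Let $(M,J)$ be a connected complex manifold of complex dimension $m\ge2$ with a Hermitian conformal class $[g]$ and an Einstein-Weyl connection $D$. Jelonek [J, Theorem 3.2] considers compact conformally Kähler structures of this kind which are not conformally Einstein and have $J$-invariant Ricci tensor $\rho^D$. His theorem states that the Kähler metric has a special Kähler-Ricci potential, so that $M$ is $\mathbb{CP}^m$ or a bundle $\mathbb P(L\oplus\mathcal O)$ over a positive Kähler-Einstein manifold.

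We remove the assumption on $\rho^D$ and classify the structures themselves. Suppose that $M$ is compact and $D$ is not closed. If $m\geq 3$, suppose also that $[g]$ is locally conformally Kähler. Theorems 3.2 and 5.3 show that the following list is complete, up to isomorphism and the sign of the Gauduchon 1-form.

1. One family on $\mathbb{CP}^m$, parametrized by an open interval.
2. One such family on $\mathbb P(L\oplus\mathcal O)$ for each compact positive Kähler-Einstein manifold $(N,h)$ and each $L\to N$ with $c_1(L)=s\,c_1(N)$, $0\le s<1$.
3. One such family on the blow-up of $\mathbb{CP}^2$ at two points.
4. One two-parameter family on the blow-up of $\mathbb{CP}^2$ at three non-collinear points, and one on $\mathbb{CP}^1\times\mathbb{CP}^1$. The latter contains the family 2 with $m=2$, $s=0$.

Items 3 and 4 show that the theorem of [J] is false for $m=2$; see the final Remark.

Examples of types 1 and 2 go back to [PS1], [MPPS] and [WW], and Bonneau [Bo1], [Bo2] wrote down those of cohomogeneity one explicitly. For these types our contribution is completeness and uniqueness. The case of Einstein metrics is treated in [LB], [D-M-2], [D-M-3] and [MMP]. Surfaces with $DJ=0$ are classified in [G-I]. We use two substantial earlier results: the description of special Kähler-Ricci potentials by Derdziński and Maschler, as [J] does, and the theory of weighted solitons [BWN], [H-L].

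Section 1 reduces the problem to globally conformally Kähler manifolds. In Section 2 we show, without compactness, that $\rho^D$ is always $J$-invariant, and we classify the local structures for $m\ge3$. Section 3 solves the boundary value problem for types 1 and 2. Section 4 reduces the case $m=2$ to an equation on five polygons, and Section 5 finds all its solutions.

## 1. Einstein-Weyl geometry and Hermitian surfaces

We put $n=2m$, $r=m-1$, $\Delta=\operatorname{tr}\nabla d$ and $d^cu=-du\circ J$. A torsion-free connection with $Dg=2\alpha\otimes g$ has symmetrized Ricci tensor
$$\operatorname{Ric}_g+(n-2)(\operatorname{Sym}\nabla\alpha+\alpha\otimes\alpha)\tag{1.1}$$
modulo multiples of $g$. It is *Einstein-Weyl* (E-W) if (1.1) is a multiple of $g$, and *closed* if $d\alpha=0$.

Let $M$ be compact. By Gauduchon [G] there is a metric $g\in[g]$, unique up to scale, with $\delta\alpha=0$. By Tod [T] the field $K=\alpha^\sharp$ is then Killing, so
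$$\operatorname{Ric}_g+(n-2)\,\alpha\otimes\alpha=\Lambda g.\tag{1.2}$$
Thus $-\alpha$ also defines an E-W structure. We call two structures *equivalent* if they are related by a conformal biholomorphism, possibly after this change of sign. The next lemma is known (see [PS2], [C]).

**Lemma 1.1.** *The function $c=\Lambda-2g(K,K)$ is constant. If $D$ is not closed, then $c>0$ and $b_1(M)=0$.*

*Proof.* The divergence of (1.2) gives $dc=0$. The Ricci eigenvalues are $\lambda_0=c-(n-4)|K|^2$ and $\Lambda\ge\lambda_0$, and
$$\tfrac12\Delta|K|^2=|\nabla K|^2-\lambda_0|K|^2.$$
At a maximum of $|K|$, where $\lambda_0$ is smallest, we get $\lambda_0\ge0$. Since $\nabla K\not\equiv0$, integration shows that $\lambda_0>0$ somewhere. Hence $c>0$, and Bochner's theorem gives $b_1=0$. ♦

If $K\ne0$ is parallel, Bochner's theorem gives $b_1=1$. So on a compact conformally Kähler manifold a closed $D$ is the Levi-Civita connection of an Einstein metric.

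**Proposition 1.2.** *Let $(M,J,[g],D)$ be compact, Hermitian, E-W and not closed. If $m=2$, or if $[g]$ is locally conformally Kähler, then $[g]$ contains a Kähler metric.*

*Proof.* As $b_1=0$, it suffices to show for $m=2$ that the Lee form $2\gamma$ is closed. An exact anti-self-dual form on $M$ vanishes, so we only need $(d\gamma)^+=0$ on a dense set. We use four standard facts on Hermitian surfaces (see [A-G]):

- $d\gamma$ is primitive;
- the Weyl connection $\mathcal D$ with $\mathcal Dg=2\gamma\otimes g$ preserves $J$;
- $(d\gamma)^+=0$ wherever $W^+=0$;
- at a point where $W^+\neq0$, positive orthogonal complex structures take at most four values.

Where $L_KJ\ne0$, the flow of $K$ produces infinitely many such values, so $(d\gamma)^+=0$ there. It remains to prove $(d\gamma)^{0,2}=0$ on an open set where $K$ is holomorphic and nonzero. This is a computation of Goldberg-Sachs type.

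Take a holomorphic frame $Z_1=K^{1,0},Z_2$. Put $e^i=g(Z_i,\cdot)$ and $\chi=\gamma^{0,1}=\gamma_1e^1+\gamma_2e^2$. For $X\in T^{0,1}$ we have $\mathcal D_XZ_i=0$. Hence $\mathcal D_Xe^i=2\chi(X)e^i$ and $\bar\partial e^i=2\chi\wedge e^i$.

For $X,X'\in T^{0,1}$ the curvature $R^{\mathcal D}(X,X')$ therefore acts on $T^{0,1}$ as the scalar $-2d\gamma(X,X')$. So $\operatorname{Ric}^{\mathcal D}(X,X)=0$. By (1.1) and (1.2) this reads $\sum(X\gamma_i)e^i(X)=e^1(X)^2-\chi(X)^2$. Thus, for some function $\psi$,
$$\bar\partial\gamma_1=e^1-\gamma_1\chi-\psi e^2,\qquad \bar\partial\gamma_2=-\gamma_2\chi+\psi e^1,\qquad \bar\partial\chi=2\psi\,e^1\wedge e^2 .$$
Applying $\bar\partial$ to the first two equations gives $\bar\partial\psi=-5\psi\chi-3\gamma_2e^1$. Applying it once more gives $5\psi^2=9\gamma_2^2$. The $e^2$-component of $\bar\partial$ of this identity is $50\gamma_2\psi^2=18\gamma_2^3$. Hence $\gamma_2=\psi=0$. ♦

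## 2. Conformally Kähler Einstein-Weyl manifolds

In this section $M$ need not be compact. Let $k\in[g]$ be a Kähler metric with Kähler form $\Omega$ and Ricci form $\rho$. Derivatives and norms now refer to $k$. If $Dk=2\vartheta\otimes k$, the E-W equation is
$$\operatorname{Ric}+2r(\operatorname{Sym}\nabla\vartheta+\vartheta\otimes\vartheta)=\sigma k.\tag{2.1}$$

**Proposition 2.1.** *The form $\zeta=\vartheta^{1,0}$ satisfies $\nabla_X\zeta=-\zeta(X)\zeta$ for $X\in T^{1,0}$. In particular $d\vartheta$ has type $(1,1)$, that is, $\rho^D$ is $J$-invariant.*

*Proof.* The gradients $X_i$ of local antiholomorphic coordinates form a frame of $T^{1,0}$ with $\nabla_{X_i}X_j=0$. In particular they commute. Take any two of them, say $X_1,X_2$, and put $\zeta_i=\zeta(X_i)$. By (2.1) there is a function $\phi$ with
$$X_i\zeta_i=-\zeta_i^2,\qquad X_1\zeta_2=-\zeta_1\zeta_2+\phi,\qquad X_2\zeta_1=-\zeta_1\zeta_2-\phi .$$
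From $[X_1,X_2]\zeta_i=0$ we get $X_i\phi=-3\zeta_i\phi$. Then $0=[X_1,X_2]\phi=-6\phi^2$. ♦

For a Killing potential $\tau$ we write $K=J\nabla\tau$, $Q=|d\tau|^2$ and $q=1+\tau^2$.

*Definition.* A nonconstant Killing potential $\tau$ is an *E-W potential* if, for some function $\sigma$,
$$\eta:=\rho+\frac r2\,dd^c\log q=\sigma\Omega-\frac rq\,d\tau\wedge d^c\tau.\tag{2.2}$$

Recall that a nonconstant Killing potential is a *special Kähler-Ricci potential* if, wherever $K\ne0$, all nonzero vectors orthogonal to $K$ and $JK$ are eigenvectors of $\nabla d\tau$ and of $\operatorname{Ric}$.

**Proposition 2.2.**

*(a) For a nonconstant Killing potential $\tau$, the pair $g=k/q$, $\alpha=d^c\arctan\tau$ is E-W if and only if (2.2) holds.*

*(b) If $M$ is compact, this structure is not closed and $g$ is its Gauduchon metric. Conversely, every compact non-closed conformally Kähler E-W structure, with a chosen Gauduchon metric, arises from a unique pair $(k,\tau)$.*

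*(c) If $m\ge3$, every E-W potential is a special Kähler-Ricci potential.*

*Proof.* Let $k=f^2g$ and $\alpha=f^{-2}d^c\tau$, where $\tau$ is a Killing potential. Then $\vartheta=d\log f+\alpha$, and (2.1) becomes
$$\operatorname{Ric}+2r(f^{-1}\nabla df+f^{-4}d^c\tau\otimes d^c\tau)=\sigma k.\tag{2.3}$$
For $f=\sqrt q$ this is (2.2), which proves (a). The $g$-dual of $\alpha$ is then the $g$-Killing field $K$. If $M$ is compact, $\arctan\tau$ is not pluriharmonic, so $d\alpha\neq0$.

For the converse in (b), Tod's field $K$ is conformal for $k$. Hence it is Killing and holomorphic [L], and $Kf=0$. Since $b_1=0$, we have $K=J\nabla\tau$ for some $\tau$. Proposition 2.1 gives $\bar\partial f\wedge\bar\partial\tau=0$. Together with $Kf=0$ this yields $df=u\,d\tau$, with $u$ real, on the connected dense set $\{K\ne0\}$.

The $J$-anti-invariant part of (2.3) gives $du=f^{-3}d\tau$. So, as in [J], $u^2+f^{-2}$ is a constant $A>0$. Moreover $d(fu)=A\,d\tau$. After a translation of $\tau$ we obtain $Af^2=1+A^2\tau^2$. Replacing $(k,\tau)$ by $(Ak,A\tau)$ gives $f^2=q$, and no other rescaling or translation does so.

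For (c), $d\eta=0$ gives $d\sigma\wedge\Omega=-\frac rq\,d\tau\wedge dd^c\tau$. Thus $d\tau\wedge d\sigma\wedge\Omega=0$. For $m\ge3$ this implies $d\sigma=\sigma_1d\tau$ where $K\neq0$. The real $(1,1)$-form $\sigma_1\Omega+\frac rq dd^c\tau$ is then divisible by $d\tau$, so it is a multiple of $d\tau\wedge d^c\tau$. By (2.2), both $dd^c\tau$ and $\rho$ are combinations of $\Omega$ and $d\tau\wedge d^c\tau$. ♦

Put $y=-\frac12\Delta\tau+r\tau Q/q$. Since $i_K\rho=\frac12d\Delta\tau$, we have $i_K\eta=-dy$. The conformal change formula gives $\Lambda=f^2\sigma+f\Delta f-(n-1)|df|^2$. Therefore
$$dy=(\sigma-rQ/q)\,d\tau,\qquad c=q\sigma-2\tau y-Q.\tag{2.4}$$

**Theorem 2.3.** *Let $(M,k,J)$ be Kähler, $m\ge3$, and let $\vartheta$ solve (2.1). Near each point of an open dense subset of $\{d\vartheta\ne0\}$ one of the following holds.*

*(i) $\vartheta=(\tau\,d\tau+d^c\tau)/q$ for an E-W potential $\tau$, which is a special Kähler-Ricci potential.*

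*(ii) $\sigma$ is constant, $k$ is the product of a Kähler-Einstein metric with Einstein constant $\sigma$ and a metric on a Riemann surface $\Sigma$, and $\vartheta$ is a form on $\Sigma$ solving (2.1) there, with the same $r$.*

*Conversely, both cases give solutions of (2.1).*

*Proof.* We work where $\vartheta\ne0$. The $(1,1)$-part of (2.1) is
$$\rho+ir(\partial\bar\zeta-\bar\partial\zeta+2\zeta\wedge\bar\zeta)=\sigma\Omega.$$
As $\partial\zeta=0$, applying $\partial$ gives $-2ir\,\zeta\wedge\partial\bar\zeta=\partial\sigma\wedge\Omega$. Since $m\ge3$, it follows that $\partial\sigma=-2r\lambda\zeta$ and $\zeta\wedge(i\partial\bar\zeta-\lambda\Omega)=0$ for a complex function $\lambda$.

Let $B$ be the $(1,0)$-field dual to $\bar\zeta$. Then there is a $(1,0)$-field $\Xi$ such that
$$\nabla_XB=\lambda X+\zeta(X)\Xi,\qquad\nabla_{\bar X}B=-\bar\zeta(\bar X)B\qquad(X\in T^{1,0}).$$
Let $H\subset T^{1,0}$ be the kernel of $\zeta$, and let $X,X'\in H$ be orthogonal. Differentiating these equations, we find
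$$k(R(X,\bar X')B,\bar B)=0,\qquad k(R(X,\bar B)B,\bar X')=-|B|^2k(\bar\Xi,X)\,k(\Xi,\bar X').$$
The left sides agree by the Kähler symmetries. As $H$ has rank at least two, $\Xi$ is a multiple of $B$.

If $\lambda=0$ on an open set, then $\mathbb CB$ is parallel there, $B$ is parallel along $H\oplus\bar H$, and $\sigma$ is constant. This is (ii).

Now let $\lambda\ne0$ and $X\in H$. The real functions $\sigma$ and $|B|^2$ are annihilated by $X$. From $\partial^2\sigma=0$ we get $X\lambda=0$. From $\nabla d\sigma(\bar X,B)=\nabla d\sigma(B,\bar X)$ we get $\bar X\lambda=0$. Since $\zeta([X,\bar X])=\bar\lambda|X|^2$, the distribution $H\oplus\bar H$ and its brackets span $\ker d\sigma$. So $\lambda$, $|B|$ and $|d\sigma|$ are locally functions of $\sigma$.

Hence $\bar\zeta=\bar\partial\log u$ for a complex function $u(\sigma)$ with $u'\neq0$. Proposition 2.1 says that $(\nabla du)^{0,2}=0$, that is,
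$$(\nabla d\sigma)^{0,2}=-(u''/u')\,\bar\partial\sigma\otimes\bar\partial\sigma.$$
Because $\nabla d\sigma(\nabla\sigma,J\nabla\sigma)=0$, the ratio $u''/u'$ is real. Thus $u=c_1(\tau-c_2)$, where $\tau$ is a real Killing potential and $c_1,c_2\in\mathbb C$. As $d\vartheta\ne0$, the constant $c_2$ is not real, and an affine change of $\tau$ makes $c_2=i$. Proposition 2.2 now gives (i). The converse is immediate. ♦

## 3. Sphere bundles and projective spaces

Let $(N,h)$ be a Kähler manifold of complex dimension $r$ with $\operatorname{Ric}_h=\lambda h$, $\lambda\in\mathbb R$. Consider the Kähler metrics
$$k=p(\tau)h+\frac{d\tau^2}{Q(\tau)}+Q(\tau)\theta^2,\qquad p\ \text{affine},\quad p'=s,\quad d\theta=s\,\omega_h .\tag{3.1}$$
For $m\ge3$, a metric with a special Kähler-Ricci potential $\tau$ has this form locally where $d\tau\ne0$ [D-M-2].

On a compact manifold the following holds [D-M-1]. The function $Q$ is smooth on $\tau(M)=[\tau_-,\tau_+]$ and positive inside. It vanishes at the ends, with $Q'(\tau_-)=-Q'(\tau_+)>0$. Up to a constant factor, $\theta$ is the connection form of a Hermitian holomorphic line bundle $L$ over a compact $N$. Either $p>0$ on $[\tau_-,\tau_+]$ and $M=\mathbb P(L\oplus\mathcal O)$, or $p$ vanishes at one end and $M=\mathbb{CP}^m$. In the second case $L$ is the tautological bundle of the Fubini-Study $\mathbb{CP}^r$. Conversely, all such data define smooth Kähler metrics.

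**Proposition 3.1.** *Let $m\ge2$. Up to equivalence, the compact structures given by an E-W potential $\tau$ of a metric (3.1) are the following, where $(N,h)$ is any compact Kähler manifold with $\operatorname{Ric}_h=h$.*

*(i) On $N\times\mathbb{CP}^1$, exactly one for each $\ell=\max\tau\in(0,\infty)$.*

*(ii) On $\mathbb P(L\oplus\mathcal O)$ with $c_1(L)=s\,c_1(N)$ and $0<s<1$, exactly one for each $\beta\in(-1,1)$.*

*(iii) On $\mathbb{CP}^m$, exactly one for each $\beta\in(0,1)$.*

*Here $\beta=-\tau_*/\sqrt{1+\tau_*^2}$, where $\tau_*$ is the zero of $p$ and the sign of $\tau$ is chosen so that $p'>0$.*

*Proof.* The numbers $\ell$ and $\beta$ are invariants by Proposition 2.2(b). We have $\rho=\lambda\omega_h-\frac12dd^c\log(p^rQ)$. Put $F=Q(p/q)^r$. Then $y=-\frac12(q/p)^rF'$ and $\eta=\lambda\omega_h+d(y\theta)$. So (2.2) is equivalent to
$$\sigma=\frac{\lambda+sy}{p}=y'+\frac{rQ}q.\tag{3.2}$$
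At a maximum of $F$ we have $y=0$ and $y'\ge0$, so $\lambda>0$. We normalize $\lambda=1$. Changing the sign of $\tau$ if necessary, we assume $s\ge0$.

*The case $s=0$.* Here $L$ is flat, hence trivial, since $N$ is simply connected. Scale $k$ so that $p=\sigma=1$. Then $y(\tau_\pm)=\pm\epsilon$ for some $\epsilon>0$, and (2.4) gives
$$(\tau_++\tau_-)(\tau_+-\tau_--2\epsilon)=0.$$
The second factor is positive because $y'<1$ inside the interval. So $\tau_\pm=\pm\ell$.

Equation (3.2) reads $(q^rF')'-2rq^{r-1}F=-2$. For each $\ell>0$ it has a unique solution with $F(\pm\ell)=0$. This solution is even. By the maximum principle and Hopf's lemma it is positive inside and has nonzero derivative at the ends. This proves (i).

*The equation for $s>0$.* Scale $k$ so that $Q'(\tau_\pm)=\mp2$. Then $K$ has period $2\pi$, and $c_1(L)=s\,c_1(N)$ after replacing $L$ by its dual if necessary. Put $b=\sqrt{1+\tau_*^2}$ and
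$$\tau-\tau_*=be^x,\qquad R=\cosh x-\beta,\qquad Q=\frac{2b}s\,e^xR^r\Psi(x).$$
Then $q=2b^2e^xR$ and $sy=-R^r(\Psi+\Psi')$, and (3.2) becomes
$$(R^r\Psi')'-(R^r+rR^{r-1}\cosh x)\Psi=-1.\tag{3.3}$$
By the maximum principle, a solution tending to zero at both ends of an interval is unique and positive.

Let $\gamma\in\mathbb R$, let $I$ be a primitive of $(1-\gamma\cosh x)R^{-m}$, and put
$$\Psi=(1-\gamma\cosh x)R^{-r}+rI\sinh x.$$
Then
$$R^r(\Psi\cosh x-\Psi'\sinh x)=\cosh x-\gamma,\qquad R^r(\Psi'\cosh x-\Psi\sinh x)=rR^rI-\sinh x.\tag{3.4}$$
Differentiating the first identity shows that this two-parameter family is the general solution of (3.3). At the right end $x_+=l$ we need $\Psi=0$ and $R^r\Psi'=-s$. By (3.4) this means
$$\gamma=\gamma(l):=\cosh l-s\sinh l,\qquad \mathcal H(l):=rI(l)-\gamma'(l)R(l)^{-r}=0.\tag{3.5}$$

*Sphere bundles.* Here $y(\tau_\pm)=\pm1$. By (3.2), $d\sigma/d\tau=-rsQ/(pq)<0$ inside the interval. Hence $(1-s)e^{-x_-}>(1+s)e^{-x_+}$. So $s<1$, and writing $s=\tanh\delta$ we have $x_+-\delta>x_-+\delta$.

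The first identity (3.4) at both ends gives $\cosh(x_+-\delta)=\cosh(x_-+\delta)$. Therefore $x_\pm=\pm l$ with $l>\delta$. It follows that $\Psi$ is even, so $I(0)=0$. Conversely, $I(0)=0$ and (3.5) give all the boundary conditions.

With $I(0)=0$ and $\gamma=\gamma(l)$ we have, for $l\geq\delta$,
$$\mathcal H'(l)=-r\gamma'(l)\int_0^lR^{-m}\cosh x\,dx-\gamma(l)R(l)^{-r}<0.$$
Also $\mathcal H(\delta)>0>\mathcal H(2\delta)$, because $\gamma(\delta)=1/\cosh\delta$, $\gamma'(\delta)=0$ and $\gamma(2\delta)=1$. So there is exactly one admissible $l$. This proves (ii).

*Projective space.* Here $s=1/m$ and $x\in(-\infty,l]$. As $\Psi$ is bounded, $I(-\infty)=0$. Conversely, if $I(-\infty)=0$, the simple poles in $R^r\Psi$ cancel, and $R^r\Psi$ is analytic in $e^x$ at $0$. By (3.3) its value there is $1/m$. So $Q$ is smooth at $\tau_-$ and $Q'(\tau_-)=2$.

Only (3.5) remains. Using $R(l)^{-r}=-r\int_{-\infty}^lR^{-m}\sinh x\,dx$ and integrating by parts, we find
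$$-\frac{\mathcal H(l)}r=\int_{-\infty}^l\frac{\cosh(l-x)-1-\frac1m\sinh(l-x)}{R^m}\,dx=\frac{e^l}2\int_{-\infty}^l(1-e^{x-l})^2\,\frac{1-\beta e^{-x}}{R^{m+1}}\,dx .$$
The last integral is positive if $\beta\le0$. Let $0<\beta<1$. The integral is negative for $l\le\log\beta$. As $l\to\infty$ it tends to
$$\int_{\mathbb R}\frac{1-\beta\cosh x}{R^{m+1}}\,dx=\int_{\mathbb R}\Big(\frac{\sinh x}R\Big)'R^{-r}dx=r\int_{\mathbb R}\frac{\sinh^2x}{R^{m+1}}\,dx>0.$$
For $l>\log\beta$ its quotient by $(1-\beta e^{-l})^2$ is strictly increasing. Indeed, $(e^l-e^x)_+/(e^l-\beta)$ decreases with $l$ when $e^x<\beta$, and does not decrease when $e^x>\beta$. So there is exactly one zero. This proves (iii). ♦

Propositions 1.2, 2.2 and 3.1 give the first half of the classification.

**Theorem 3.2.** *Let $m\ge3$. Up to equivalence, the non-closed Einstein-Weyl structures on compact locally conformally Kähler manifolds of complex dimension $m$ are exactly those of Proposition 3.1.*

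## 4. Complex surfaces and solitons

Let $m=2$, let $M$ be compact, and let $\tau$ be an E-W potential. Scale $g$ so that $c=2$. By (2.4), $d(y/q)=2q^{-2}d\tau$. Hence, for a constant $a$,
$$y=Y(\tau):=q\,(a+\arctan\tau)+\tau,\qquad\sigma=Y'+Q/q.$$
At the minimum and the maximum of $\tau$ the Hessian is semidefinite and nonzero. So $y$ takes both signs, which forces $|a|<\pi/2$.

For every such $a$ we have
$$qY''=2Y,\qquad qY'-2\tau Y=2.$$
Thus $Y'$ is smallest at the unique zero $\tau_0$ of $Y$, where it is positive. So $Y$ is a diffeomorphism of $\mathbb R$. Let $T=T_a$ be its inverse, and define $G=G_a$ by
$$G(Y(\tau))=\frac1{q\,Y'(\tau)^3}.\qquad\text{Then}\qquad T''(y)=-2yG(y).\tag{4.1}$$

*Definition.* An *$a$-soliton* is a compact Kähler surface $(M,\eta,\tilde J)$ with a nonconstant Killing potential $y$ such that
$$\tilde\rho-\eta=\tfrac12d\tilde d^c\log G(y),\qquad\tilde\Delta y+(G'/G)\tilde Q=-2y.\tag{4.2}$$
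Tildes refer to $(\eta,\tilde J)$, and $\tilde Q=|dy|^2$. Given the first equation, the second holds up to an additive constant. It says that $y$ is the canonically normalized potential.

**Lemma 4.1.** *Let $\tau$ be a Killing potential on a compact Kähler manifold, and let $u(\tau)$ satisfy $\nu=1+uQ>0$. Then*
$$J_u=J+u\,d\tau\otimes K+(u/\nu)\,d^c\tau\otimes\nabla\tau$$
*is the pull-back of $J$ by a diffeomorphism preserving $K$.*

*Proof.* Let $U'=u$, and let $\Phi$ move each point $x$ along the holomorphic flow of $\nabla\tau$ for time $U(\tau(x))$. Its differential is $\mathrm{Id}+u\,d\tau\otimes\nabla\tau$ followed by a complex linear isomorphism. So $\Phi$ is a covering homotopic to the identity, hence a diffeomorphism. It preserves $K$, and $\Phi^*J=J_u$. ♦

Note that $J_u$ preserves the plane $V=\operatorname{span}(K,JK)$ with its orientation, and equals $J$ on $V^\perp$.

**Proposition 4.2.** *The assignment $(\Omega,J,\tau)\mapsto(\eta,J_u,y)$, where $u=1/(qY')$, is a bijection from compact Kähler surfaces with an E-W potential and constants $c=2$ and $a$, onto $a$-solitons. It preserves $K$.*

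*Proof.* Put $\tilde J=J_u$. By (2.2), $\eta=Y'\Omega$ on $V$ and $\eta=\sigma\Omega$ on $V^\perp$. So $(\eta,\tilde J)$ is Kähler and $y$ is a potential of $K$. Moreover $\eta^2=\sigma Y'\Omega^2$ and $\nu=\sigma/Y'$.

Where $K\ne0$, choose holomorphic coordinates $(z,w)$ with $\nabla\tau=\partial/\partial\operatorname{Re}z$. Then $(z+U(\tau),w)$ are $\tilde J$-holomorphic coordinates. Let $v$ and $\nu v$ be the two coordinate volume forms, and put
$$\mathcal N=\log\frac{q\,v}{\Omega^2},\qquad\tilde{\mathcal N}=\log\frac{\nu v}{G\eta^2}=\mathcal N+\log Y'.$$
Then $\frac12dd^c\mathcal N=\rho+\frac12dd^c\log q$ and $\frac12d\tilde d^c\tilde{\mathcal N}=\tilde\rho-\frac12d\tilde d^c\log G$. Put
$$e=d^c\mathcal N(K)-2y=-\Delta\tau+2\tau Q/q-2y,$$
$$\tilde e=\tilde d^c\tilde{\mathcal N}(K)-2y=-\tilde\Delta y-(G'/G)\tilde Q-2y.$$
Since $(\log Y')'=2yu$, the formula for $J_u$ gives
$$d^c\mathcal N-\tilde d^c\tilde{\mathcal N}=(u/\nu)\,e\,d^c\tau,\qquad\text{and so}\qquad e=\nu\tilde e.\tag{4.3}$$
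Here $e=0$ by the definition of $y$, and (4.2) follows.

Conversely, take an $a$-soliton and define
$$\tau=T(y),\qquad B=T'(y)-G\tilde Q,\qquad\Omega=B\eta+G\,dy\wedge\tilde d^cy.$$
By (4.1) and (4.2), $dB=G(\tilde\Delta y\,dy-d\tilde Q)$. A Killing potential on a Kähler surface satisfies $dy\wedge d\tilde d^cy=(\tilde\Delta y\,dy-d\tilde Q)\wedge\eta$. Hence $d\Omega=0$.

Next we show that $B>0$. Let $\mu_1,\mu_2$ be the two double eigenvalues of the Hessian of $y$. Bochner's formula and the expression for $dB$ give
$$\operatorname{div}(G^{-1}\tilde\nabla B)=(\tilde\Delta y)^2-2|\tilde\nabla dy|^2=8\mu_1\mu_2,\qquad\langle dB,d\tilde Q\rangle=4G\mu_1\mu_2\tilde Q.$$
So $\operatorname{div}(G^{-1}\tilde Q^{-2}\tilde\nabla B)=0$ on the connected set $\{K\ne0\}$. By the strong maximum principle, $B$ attains its minimum at a zero of $K$. There $B=T'>0$.

Apply Lemma 4.1 to $(\eta,\tilde J,y)$ and the function $-1/(qY'^2)$, for which the factor $\nu$ equals $Y'B>0$. Call the resulting complex structure $J$. As $\Omega=T'\eta$ on $V$ and $\Omega=B\eta$ on $V^\perp$, the pair $(\Omega,J)$ is Kähler, and $\tau$ is a potential of $K$.

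Furthermore $J_u=\tilde J$ and $\eta=B^{-1}\Omega-d\tau\wedge d^c\tau/q$. Contraction with $K$ gives $B^{-1}=Y'+Q/q$. So (4.3) applies again, now with $\tilde e=0$. It yields $\eta=\rho+\frac12dd^c\log q$ and $e=0$. Thus $\tau$ is an E-W potential with constants $c=2$ and $a$. The formulas show that the two constructions are mutually inverse. ♦

In particular $M$ is a Fano surface with a nonzero holomorphic vector field. So it is $\mathbb{CP}^1\times\mathbb{CP}^1$ or the blow-up $M_j$ of $\mathbb{CP}^2$ at $j\le3$ general points. These surfaces are toric. After an automorphism, $K$ lies in the Lie algebra $\mathfrak t=\mathbb R^2$ of the compact torus. The canonical polygons are the square $[-1,1]^2$ and
$$P_0=\{x_1,x_2\ge-1,\ x_1+x_2\le1\},\qquad P_1=P_0\cap\{x_1+x_2\ge-1\},$$
$$P_2=[-1,1]^2\cap\{x_1+x_2\ge-1\},\qquad P_3=P_1\cap P_2.$$

We use the following theorem ([BWN], [H-L]; see also [B-B]). *Let $M$ be a toric Fano manifold with canonical polytope $P$, let $K\in\mathfrak t$, and let $G$ be any positive smooth function. A smooth $K$-invariant Kähler form solving (4.2), with $y$ a potential of $K$, exists if and only if*
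$$\int_PG(\langle K,x\rangle)\,x\,dx=0.\tag{4.4}$$
*It is unique up to automorphisms preserving $K$.*

Elements of $\mathfrak t$ are conjugate under $\operatorname{Aut}(M)$ exactly when they are related by a lattice symmetry of $P$. Hence we obtain:

**Corollary 4.3.** *Equivalence classes of non-closed Hermitian E-W structures on these surfaces correspond bijectively to the pairs $(K,a)$ with $K\ne0$ and $|a|<\pi/2$ that solve (4.4) for $G=G_a$, modulo the lattice symmetries of $P$ and $(K,a)\mapsto(-K,-a)$.*

## 5. The barycentre equation

**Lemma 5.1.**

*(a) $G$ tends to $0$ at $\pm\infty$, and $G'$ has exactly one zero $y_*$.*

*(b) For $y>0$, the function $\varphi(y)=T'(y)-T'(-y)$ has the sign of $-a$.*

*(c) If $P=-P$ and $y=\langle K,x\rangle$ with $K\neq0$, then $\int_PyG(y)\,dx$ has the sign of $a$.*

*Proof.* (a) The limits are clear. We have $d\log G/d\tau=-2(\tau Y'+3Y)/(qY')$ and
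$$\frac{\tau Y'+3Y}{3+5\tau^2}=a+\arctan\tau+\frac{5\tau}{3+5\tau^2}.$$
This function has limits $a\pm\pi/2$ and derivative $(24+20\tau^2)/\big(q(3+5\tau^2)^2\big)>0$.

(b) We have $T_a(-y)=-T_{-a}(y)$, and $T_a$ decreases with $a$. So $T(y)^2-T(-y)^2$ has the sign of $-a$ for $y>0$. Now integrate $(T'^{-2})'=4y/(1+T^2)$ from $0$ to $\pm y$.

(c) The density $w$ of the image of $dx$ under $y$ is even, and nonincreasing for $y>0$. By (4.1),
$$2\int yGw\,dy=-\int_0^\infty\varphi'w\,dy=\int_0^\infty\varphi\,dw,$$
and (b) applies. ♦

Complete $y=\langle K,x\rangle$ to linear coordinates $(y,t)$, and put $v=\partial/\partial t$. Let the chord of $P$ at level $y$ have length $w(y)$ and midpoint $z(y)=(y,\mu(y))$. Put
$$C(y)=(C_1,C_2)=\int_y^\infty wz,\qquad A=\det(C,z)=C_1\mu-C_2y,\qquad\varepsilon=y\mu'-\mu.$$
On the chords joining the edges $\langle\nu,x\rangle=-1$ and $\langle\nu',x\rangle=-1$ we have $2\varepsilon=\langle\nu,v\rangle^{-1}+\langle\nu',v\rangle^{-1}$. The two terms have opposite signs, so
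$$\operatorname{sign}\varepsilon=-\operatorname{sign}\langle\nu+\nu',v\rangle.\tag{5.1}$$

**Lemma 5.2.** *Suppose that $\int_Py\,dx\ge0$ and $\varepsilon\not\equiv0$. Suppose that for some $y_1\in[\min_Py,0)$ we have $A(y_1)\ge0$, with $\varepsilon\ge0$ below $y_1$ and $\varepsilon\le0$ above $y_1$. Then (4.4) fails for every $a$.*

*Proof.* Inside the range of $y$ we have $C_1>0$, and
$$(A/y)'=C_1\varepsilon/y^2,\qquad(C_2/C_1)'=-wA/C_1^2.$$
Since $A(y_1)\ge0$ and $A(\max_Py)=0$, the first identity gives $A\ge0$ and $A\not\equiv0$. So the bounded function $C_2/C_1$ is nonincreasing and nonconstant. Extend it continuously to $\mathbb R$ by constants, and let $c_*$ be its value at $y_*$. Then
$$\int_PG(y)(t-c_*y)\,dy\,dt=\int_{\mathbb R}G'\,(C_2-c_*C_1)\,dy>0.\quad♦$$

**Theorem 5.3.** *Up to equivalence, the non-closed Hermitian Einstein-Weyl structures on compact complex surfaces are the following.*

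*(i) On $M_0=\mathbb{CP}^2$ and on $M_1$: the families of Proposition 3.1 with $N=\mathbb{CP}^1$, and no others.*

*(ii) On $M_2$: exactly one for each $K=(\kappa,\kappa)$ with $\kappa>0$, and no others.*

*(iii) On $\mathbb{CP}^1\times\mathbb{CP}^1$ and on $M_3$: exactly one for each $K\in\mathfrak t\setminus\{0\}$ modulo the dihedral symmetry group of the polygon. All of these have $a=0$.*

*Proof.* By Propositions 1.2, 2.2, 4.2 and Corollary 4.3 we have to solve (4.4). Part (iii) follows from Lemma 5.1(c) and the evenness of $G_0$. In Steps 1–3 we show that for $P_0,P_1,P_2$ the vector $K$ must be a multiple of $(1,1)$, up to symmetry.

*Step 1: the triangle.* Suppose that $y$ takes three distinct values at the vertices. One edge, with normal $\nu$, meets every chord. Choose $t$ so that $\langle\nu,v\rangle>0$. The three normals add up to zero, so (5.1) gives $\varepsilon<0$ everywhere. Also $C(\min y)=0$. Lemma 5.2 applies with $y_1=\min y$.

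For $P_1$ and $P_2$ we may assume that $K=\kappa(1,b)$ with $\kappa>0$, and we must exclude $-1\le b<1$. Rescaling $y$ does not affect the properties of $G$ and $\varphi$ used in Steps 2 and 3. So there we take $y=x_1+bx_2$, $t=x_2$ and $v=(-b,1)$, and we compute $C$ and $z$ in the coordinates $x$. For both polygons $\int_Px\,dx=(\frac13,\frac13)$.

*Step 2: the trapezoid $P_1$.* If $b\le0$, every chord has an end on the edge $x_1+x_2=1$. So $x_1+x_2\ge0$ at all midpoints, strictly on an interval of levels, and $\int G\,(x_1+x_2)\,dx>0$.

If $0<b\le\frac12$, then (5.1) gives $\varepsilon\le0$, and $A(-1)=\frac13$. Lemma 5.2 applies with $y_1=-1$.

If $\frac12<b<1$, then $\varepsilon>0$ exactly for $-1<y<-b$. Put $j=(1-b)/b$. The part of $P_1$ below the level $-b$ is the triangle with vertices $(-1,0)$, $(0,-1)$, $(-1,j)$. Hence
$$C(-b)=\Big(\frac{1+j}3,\frac{2+j-j^2}6\Big),\qquad z(-b)=\Big(-\frac12,\frac{j-1}2\Big).$$
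So $A(-b)=j(1+j)/12>0$, and Lemma 5.2 applies with $y_1=-b$.

*Step 3: the pentagon $P_2$.* If $b=-1$, then again $x_1+x_2\ge0$ at all midpoints, and $\int G\,(x_1+x_2)\,dx>0$.

Let $-1<b<0$. By (5.1), $\varepsilon>0$ exactly for $y<-1$. The part of $P_2$ below this level is the triangle with vertices $(-1,0)$, $(-1,1)$, $(-1-b,1)$. Hence
$$C(-1)=\Big(\frac13-\frac{b(3+b)}6,\frac{1+b}3\Big),\qquad z(-1)=\Big(-1-\frac b2,\frac12\Big).$$
These vectors lie in the first and second quadrants respectively. So $A(-1)>0$, and Lemma 5.2 applies.

Let $0\le b<1$. Then $y\in[-1,1+b]$ and
$$2\mu(y)=\frac{(y-1+b)_+-(-y-1+b)_+}b+\frac{(-y-b)_+}{1-b},$$
where the first fraction is omitted if $b=0$. For $b\le\frac12$ this gives $\mu\ge0$ and $\mu\not\equiv0$. So $\int Gx_2\,dx>0$.

Finally let $\frac12<b<1$, and suppose that (4.4) holds. Since $y>0$ on $P_2\setminus P_3$, Lemma 5.1 gives $a<0$ and $\varphi>0$. The function $e(y)=\mu(y)/y$ is nondecreasing for $y>0$. Put $e_0=e(b)$.

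We have $\mu>e_0y$ for $y>b$. On $[-1,-b]$ the function $\mu$ is affine with end values $0$ and $-e_0b$, so $\mu\ge e_0y$ there too. On $[-b,b]$ the function $\mu$ is odd and $w$ is even. On $[0,b]$ the product $w(e_0-e)$ is nonincreasing and vanishes at $b$. Hence, by (4.1),
$$\int_{-b}^bGw\,(\mu-e_0y)\,dy=\frac12\int_0^b\varphi'\,w(e_0-e)\,dy=-\frac12\int_0^b\varphi\,\big(w(e_0-e)\big)'\,dy\ge0.$$
Thus $\int_{P_2}G\,(x_2-e_0y)\,dx>0$, a contradiction.

*Step 4: $K=\kappa(1,1)$ on $P_0$ and $P_1$.* Suppose that (4.4) holds. Put $\xi=x_1+x_2$ and $p=1+\xi/2$, and define $\hat Q$ by
$$p(\xi)G(\kappa\xi)\hat Q(\xi)=2\int_\xi^1\xi'\,p(\xi')G(\kappa\xi')\,d\xi'.$$
By (4.4), $\hat Q$ vanishes at both ends of the range of $\xi$, with derivatives $2$ and $-2$. It is positive inside. The metric (3.1) over $\mathbb{CP}^1$ with the data $(\xi,p,\hat Q)$ solves (4.2) with $y=\kappa\xi$, by the formula for $\rho$ in Section 3.

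By uniqueness this metric is the soliton. The inverse construction of Proposition 4.2 preserves the form (3.1). So Proposition 3.1 gives (i).

*Step 5: $K=\kappa(1,1)$ on $P_2$, $\kappa>0$.* We must show that exactly one $a$ solves (4.4). For a function $F(y)$ put
$$\mathcal L(F)=F(2\kappa)-2F(0)+F(-\kappa)-\kappa F'(-\kappa)=\int_{-\kappa}^{2\kappa}F''(y)(2\kappa-|y|)\,dy.$$
By symmetry and (4.1), equation (4.4) is equivalent to $E(a):=\mathcal L(T_a)=0$. Since $y>0$ on $P_2\setminus P_3$, Lemma 5.1(c) gives $E(a)<0$ for $a\ge0$.

Let $\epsilon=a+\pi/2\to0$. From $Y=q\big(\epsilon-2\int_\tau^\infty q^{-2}\big)$ we get $T(2\kappa)\ge\sqrt{2\kappa/\epsilon-1}$ and $T(0)=O(\epsilon^{-1/3})$, while $T(-\kappa)$ and $T'(-\kappa)$ stay bounded. So $E\to+\infty$, and $E$ has a zero.

It remains to show that $E'(a)<0$ at every zero. At a zero we have $a<0$. Put $\tau_-=T(-\kappa)$ and $\tau_+=T(2\kappa)$. The equation $E=0$ says that $\tau_+-2\tau_0+\tau_-=\kappa T'(-\kappa)>0$. So, regarding $F$ as a function of $\tau$,
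$$\mathcal L(F)=\int_{\tau_-}^{\tau_+}F_{\tau\tau}\,\big(\tau_+-\tau_0-|\tau-\tau_0|\big)\,d\tau,$$
and the weight is positive inside the interval.

We have $\partial_aT=-q/Y'$, so $E'=-\mathcal L(q/Y')$. Put $\psi=a+\arctan\tau$ and $\psi_0=\psi(\tau_0)=-\tau_0/(1+\tau_0^2)<0$. Let $Z(y)$ be a primitive of $T'^3$. Direct differentiation gives
$$(q/Y'+2\psi_0Z)_{\tau\tau}=4(\psi-\psi_0)Y''/Y'^3,$$
which is positive for $\tau\neq\tau_0$. Hence $E'<2\psi_0\mathcal L(Z)$, and it suffices to prove $\mathcal L(Z)\ge0$.

On $[0,2\kappa]$ put $S_+(y)=T'(y)$ and $S_-(y)=T'(-\min(y,\kappa))$. Then $\int(S_+-S_-)=E=0$. By convexity,
$$\mathcal L(Z)=\int_0^{2\kappa}(S_+^3-S_-^3)\,dy\ge3\int_0^{2\kappa}\big(S_-^2-T'(-\kappa)^2\big)(S_+-S_-)\,dy.$$
The last integrand vanishes on $[\kappa,2\kappa]$. On $[0,\kappa]$ both factors are nonnegative, by (4.1) and Lemma 5.1(b). This proves (ii). ♦

*Remark.* For $m=2$ the trace of (2.2) shows that $k$ has scalar curvature $6Y'-4/q$. Its second derivative in $\tau$ is $32/q^3$, so $k$ is not extremal. By [D], none of the conformal classes in Theorem 5.3 contains an Einstein metric. Thus the structures on $M_2$ and $M_3$ satisfy all the hypotheses of [J, Theorem 3.2], although $b_2\ge3$.

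The source of the discrepancy is formula (3.5) of [J], which uses $\nabla d\tau(\nabla\tau,\cdot)=-\frac12dQ$ in place of $+\frac12dQ$. With the correct sign that argument yields only $(m-2)\,dQ\wedge d\tau=0$.
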